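# Incompressible rods from one flow: a short proof of the Engl–Kreisbeck hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engl and Kreisbeck derived the hierarchy of incompressible rod theories from three-dimensional nonlinear elasticity by Γ-convergence. We give a short proof that treats all scaling regimes together. The main observation is that the linearized incompressibility constraint is exactly a continuity equation for the Jacobian of a bent tube. Composing the tube with the associated flow gives a recovery sequence that preserves volume by construction. Apart from textbook analysis, the proof uses only the geometric rigidity estimate. It also covers cross-sections with holes.

## 1. The theorem

Let $\omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain, and let $\Omega=(0,L)\times\omega$. We write
$$x=(x_1,\tilde x),\qquad \hat x=(0,x_2,x_3),\qquad x^\perp=(0,-x_3,x_2),\qquad \tilde\nabla=(\partial_2\,|\,\partial_3).$$
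A tilde on a vector denotes its last two components. We assume $|\omega|=1$ and $\int_\omega\tilde x=0$, and put $\mu=\int_\omega|\tilde x|^2$. Functions of $x_1$ are also regarded as functions on $\Omega$.

Let $W_0:\mathbb R^{3\times3}\to[0,\infty)$ be a Borel function such that

* $W_0$ is $C^2$ near $SO(3)$;
* $W_0(I)=0$ and $W_0(F)\ge c\operatorname{dist}^2(F,SO(3))$ for some $c>0$;
* $W_0(RF)=W_0(F)$ for all $R\in SO(3)$.

Set $W(F)=W_0(F)$ if $\det F=1$, and $W(F)=\infty$ otherwise. Fix $\alpha\ge2$. For $\varepsilon\to0$ along any sequence, put
$$h=\varepsilon^{\alpha-1},\qquad \delta=\varepsilon^{\alpha-2}=h/\varepsilon,\qquad \nabla^\varepsilon u=(\partial_1u\,|\,\varepsilon^{-1}\tilde\nabla u),$$
$$\mathcal I_\varepsilon(u)=\frac1{h^2}\int_\Omega W(\nabla^\varepsilon u)\,dx,\qquad u\in H^1(\Omega;\mathbb R^3).$$

The quadratic form $Q(F)=\nabla^2W_0(I)[F,F]$ is nonnegative. It vanishes on skew matrices because $W_0=0$ on $SO(3)$. Hence
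$$W_0(I+F)=\tfrac12Q(F)+o(|F|^2),\qquad Q(F+S)=Q(F)\quad\text{for skew }S. \tag{1}$$

For $m=(A,t)\in\mathbb M:=\mathbb R^{3\times3}_{\rm skew}\times\mathbb R$, define
$$E(m,\beta)=(A\hat x+te_1\,|\,\tilde\nabla\beta),$$
$$Q^*(m)=\inf\Big\{\int_\omega Q(E(m,\beta))\,d\tilde x:\ \beta\in H^1(\omega;\mathbb R^3),\ \operatorname{tr}E(m,\beta)=0\Big\}. \tag{2}$$
This is the density of [EK]. It is written there as a minimum, but we never need a minimizer.

**Limit states for $\alpha=2$.** A state is a pair $(u,D)\in H^2(0,L;\mathbb R^3)\times H^1(0,L;\mathbb R^{3\times2})$. With $R=(u'|D)$, its energy is
$$\mathcal I=\frac12\int_0^LQ^*(R^TR',0)\,dx_1$$
if $R\in SO(3)$ a.e., and $\mathcal I=\infty$ otherwise. We say that $u_\varepsilon$ converges to this state if $u_\varepsilon\to u$ in $H^1(\Omega)$ and $\varepsilon^{-1}\tilde\nabla u_\varepsilon\to D$ in $L^2(\Omega)$.

**Limit states for $\alpha>2$.** A state consists of $v\in H^2(0,L;\mathbb R^2)$, $w\in H^1(0,L)$ and, only if $\alpha\ge3$, $z\in H^1(0,L)$. Its energy is $\mathcal I=\frac12\int_0^LQ^*(B',s)\,dx_1$, where
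$$B=\begin{pmatrix}0&-v_1'&-v_2'\\ v_1'&0&-w\\ v_2'&w&0\end{pmatrix},\qquad
s=\begin{cases}0,&2<\alpha<3,\\ z'+\frac12|v'|^2,&\alpha=3,\\ z',&\alpha>3.\end{cases}$$
We say that $u_\varepsilon$ converges to this state if
$$\begin{aligned}
H_\varepsilon&:=\delta^{-1}(\nabla^\varepsilon u_\varepsilon-I)\to B&&\text{in }L^2(\Omega),\\
v_\varepsilon&:=\delta^{-1}\textstyle\int_\omega\tilde u_\varepsilon\,d\tilde x\to v&&\text{in }H^1(0,L),\\
w_\varepsilon&:=(\mu h)^{-1}\textstyle\int_\omega u_\varepsilon\cdot x^\perp\,d\tilde x\rightharpoonup w&&\text{in }H^1(0,L),\\
z_\varepsilon&:=h^{-1}\textstyle\int_\omega(u_\varepsilon\cdot e_1-x_1)\,d\tilde x\rightharpoonup z&&\text{in }H^1(0,L)\quad(\text{only if }\alpha\ge3).
\end{aligned}$$

**Theorem.** *Let $\alpha\ge2$.*

(i) *Suppose $\sup_\varepsilon\mathcal I_\varepsilon(u_\varepsilon)<\infty$. If $\alpha=2$ and $\int_\Omega u_\varepsilon=0$, a subsequence converges to a state with $(u'|D)\in SO(3)$. If $\alpha>2$, there are $\bar R_\varepsilon\in SO(3)$ and $d_\varepsilon\in\mathbb R^3$ such that, along a subsequence, $\bar R_\varepsilon$ converges and $\bar R_\varepsilon u_\varepsilon-d_\varepsilon$ converges to a state.*

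(ii) *If $u_\varepsilon$ converges to a state with energy $\mathcal I$, then $\liminf\mathcal I_\varepsilon(u_\varepsilon)\ge\mathcal I$.*

(iii) *Every state with energy $\mathcal I$ is the limit of a sequence with $\limsup\mathcal I_\varepsilon(u_\varepsilon)\le\mathcal I$.*

## 2. Previous work and what is new

For simply connected $\omega$, this theorem is due to Engl and Kreisbeck [EK, Theorems 4.1 and 5.1]. Theirs is the only earlier proof I know. It builds on the compressible rod theories of Mora and Müller [MM1, MM2] and Scardia [S], and follows the method of Conti and Dolzmann for plates [CD]. That method penalizes the determinant to get the lower bound. For the upper bound, it builds an almost volume-preserving ansatz and then repairs it. Such repairs are still used in recent work on shells and membranes [TU, MR].

The contribution here is a simpler proof. The following table compares the two.

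| Step | Proof in [EK] | This proof |
|---|---|---|
| Recovery ansatz | Separate formulas for $\alpha=2$, $2<\alpha<3$ and $\alpha\ge3$, with an extra corrector at $\alpha=3$ | One formula |
| Volume constraint | $C^1$ estimates of the determinant defect in each regime, then the inner perturbation lemma of [EK2] | The identity (6) |
| Smooth correctors | Existence of minimizers, linear dependence on the data, and a divergence-free extension theorem [KMPT] | A cutoff and a Newtonian potential |
| Compactness and lower bound | The compressible Γ-limits, penalization, and a second Γ-limit in the penalty | Directly from rigidity |

Both proofs solve an ODE. The gain is that ours is read off from the constraint in (2), so there is no determinant defect to estimate. Simple connectedness is never used. The theorem therefore also holds for hollow rods, which to my knowledge is new.

Several ideas are borrowed. Prescribing a Jacobian by a flow is Moser's method [M]. Flows of divergence-free fields were used to linearize incompressible elasticity on a fixed domain by Mainini and Percivale [MP] and by Jesenko and Schmidt [JS], and there too the determinant constraint becomes a trace constraint. Section 5 uses the approximation by rotations and the truncation of [FJM, MM1], together with the decomposition of Blanchard and Griso [BG]. We prove everything we need from these arguments.

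The one result beyond textbook analysis that we quote is the following. It does not involve incompressibility, and it also underlies [EK].

**Geometric rigidity** [FJM, Theorem 3.1]. *Let $U\subset\mathbb R^3$ be a bounded connected Lipschitz domain. For every $y\in H^1(U;\mathbb R^3)$ there is $P\in SO(3)$ with*
$$\|\nabla y-P\|_{L^2(U)}\le C(U)\,\|\operatorname{dist}(\nabla y,SO(3))\|_{L^2(U)}.$$
*The constant is invariant under translations and dilations of $U$.*

## 3. Preliminaries

**Lemma 1.**

(a) *$Q^*$ is continuous and 2-homogeneous, and $Q^*(A,t)\ge Q^*(A,0)$.*

(b) *The infimum in (2) is unchanged if we require that $\beta\in C^\infty(\mathbb R^2;\mathbb R^3)$ and that $\operatorname{tr}E(m,\beta)=0$ on a neighbourhood of $\overline\omega$.*

*Proof.* (a) The field $\beta=-e_2\int_0^{x_2}(e_1\cdot A\hat x+t)\,dx_2$ is admissible, so $Q^*$ is finite. Since $E$ is linear in $(m,\beta)$, the function $Q^*$ is 2-homogeneous and convex, hence continuous.

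If $\beta$ is admissible, the mean of $E=E(m,\beta)$ over $\omega$ is a trace-free matrix $\bar E=(te_1|M)$. Thus $E-\bar E=E((A,0),\beta-M\tilde x)$ is trace-free, and
$$\int_\omega Q(E)=\int_\omega Q(E-\bar E)+Q(\bar E)\ge Q^*(A,0).$$

(b) Let $\beta$ be admissible, and take $\beta_n\in C^\infty(\mathbb R^2;\mathbb R^3)$ with $\beta_n\to\beta$ in $H^1(\omega)$. Then $g_n=\operatorname{tr}E(m,\beta_n)$ is smooth and tends to $0$ in $L^2(\omega)$. As $|\partial\omega|=0$, there are cutoffs $\zeta_n\in C_c^\infty(\mathbb R^2)$, equal to $1$ near $\overline\omega$, with $\zeta_ng_n\to0$ in $L^2(\mathbb R^2)$.

The Newtonian potential $\psi_n=\frac1{2\pi}\log|\cdot|*(\zeta_ng_n)$ is smooth and satisfies
$$\Delta\psi_n=\zeta_ng_n,\qquad \|\tilde\nabla^2\psi_n\|_{L^2(\mathbb R^2)}=\|\zeta_ng_n\|_{L^2(\mathbb R^2)}\to0.$$
The equality of norms follows by integrating by parts twice, since $|\tilde\nabla\psi_n||\tilde\nabla^2\psi_n|=O(|\tilde x|^{-3})$ at infinity. So $E(m,\beta_n-(0,\tilde\nabla\psi_n))$ converges to $E(m,\beta)$ in $L^2(\omega)$. Its trace is $(1-\zeta_n)g_n$, which vanishes near $\overline\omega$. ∎

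To treat all regimes together, we measure strain in a moving frame. Given $u_\varepsilon\in H^1(\Omega;\mathbb R^3)$ and $R_\varepsilon\in H^1(0,L;SO(3))$, define $G_\varepsilon$ and the skew field $A_\varepsilon$ by
$$\nabla^\varepsilon u_\varepsilon=R_\varepsilon(I+hG_\varepsilon),\qquad R_\varepsilon'=\delta R_\varepsilon A_\varepsilon. \tag{3}$$
We say that $(u_\varepsilon,R_\varepsilon)$ has **limit strain** $m=(A,t)\in L^2(0,L;\mathbb M)$ if, in $L^2$,
$$A_\varepsilon\rightharpoonup A,\qquad \int_\omega(G_\varepsilon)_{11}\,d\tilde x\rightharpoonup t,\qquad G_\varepsilon e_1\text{ is bounded},\qquad \varepsilon G_\varepsilon\to0. \tag{4}$$
A rigid motion $(u_\varepsilon,R_\varepsilon)\mapsto(\bar R_\varepsilon u_\varepsilon-d_\varepsilon,\bar R_\varepsilon R_\varepsilon)$ leaves $G_\varepsilon$, $A_\varepsilon$ and the energy unchanged.

## 4. The recovery sequence

**Proposition 2.** *For every $m\in L^2(0,L;\mathbb M)$ there are smooth $(u_\varepsilon,R_\varepsilon)$ with limit strain $m$ and $\mathcal I_\varepsilon(u_\varepsilon)\to\frac12\int_0^LQ^*(m)$.*

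*Proof.* In Steps 1–3, let $m=(A,t)\in C_c^\infty(\mathbb R;\mathbb M)$ and $\beta\in C^\infty(\mathbb R^3;\mathbb R^3)$ be such that $E=E(m,\beta)$ is trace-free on a bounded open set $V\supset\overline\Omega$. Write $\xi=A\hat x+te_1$.

*Step 1: the tube.* Solve $R_\varepsilon'=\delta R_\varepsilon A$ with $R_\varepsilon(0)=I$. The solution lies in $SO(3)$ because $A$ is skew. Put
$$T_\varepsilon(x)=\int_0^{x_1}\big(1+ht(\sigma)\big)R_\varepsilon(\sigma)e_1\,d\sigma+\varepsilon R_\varepsilon(x_1)\hat x.$$
Since $\varepsilon\delta=h$, we have exactly
$$\nabla^\varepsilon T_\varepsilon=R_\varepsilon(I+h\,\xi\otimes e_1),\qquad \det\nabla^\varepsilon T_\varepsilon=\rho_h,\qquad\text{where }\rho_\tau:=1+\tau\xi_1. \tag{5}$$

*Step 2: the flow.* Let
$$b_\varepsilon=(\varepsilon\beta_1,\ \beta_2+\varepsilon\eta,\ \beta_3),\qquad \eta(x)=-\int_0^{x_2}\partial_1\beta_1(x_1,\sigma,x_3)\,d\sigma.$$
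Then $\operatorname{div}b_\varepsilon=\partial_2\beta_2+\partial_3\beta_3$. So the trace constraint is the continuity equation
$$\partial_\tau\rho_\tau+\operatorname{div}b_\varepsilon=\operatorname{tr}E=0\quad\text{on }V.$$

Let $\Phi_\tau=\Phi^\varepsilon_\tau$ be the associated flow:
$$\partial_\tau\Phi_\tau=(b_\varepsilon/\rho_\tau)\circ\Phi_\tau,\qquad \Phi_0(x)=x.$$
For small $|\tau|$, $|\varepsilon|\le1$ and $x\in V$, the vector field is bounded and smooth in $(\tau,\varepsilon,x)$. Hence there is $\tau_0>0$, independent of $\varepsilon$, such that for $|\tau|\le\tau_0$ and $x$ near $\overline\Omega$ the flow exists, stays in $V$, and is smooth in $(\tau,\varepsilon,x)$. This includes $\varepsilon=0$. By Liouville's formula,
$$\partial_\tau\big[\rho_\tau(\Phi_\tau)\det\nabla\Phi_\tau\big]=(\partial_\tau\rho_\tau+\operatorname{div}b_\varepsilon)(\Phi_\tau)\,\det\nabla\Phi_\tau=0. \tag{6}$$
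For $h\le\tau_0$, define
$$\boxed{u_\varepsilon=T_\varepsilon\circ\Phi_h.}$$
By (5) and (6), $\det\nabla^\varepsilon u_\varepsilon=\rho_h(\Phi_h)\det\nabla\Phi_h=1$.

*Step 3: the strain.* Integrating the ODE gives
$$\Phi_h(x)=x+h\,(\varepsilon p_{\varepsilon,1},\,p_{\varepsilon,2},\,p_{\varepsilon,3}),\qquad p_\varepsilon=\frac1h\int_0^h\frac{\beta+\varepsilon\eta e_2}{\rho_\tau}\circ\Phi_\tau\,d\tau.$$
The integrand is smooth in $(\tau,\varepsilon,x)$ and equals $\beta(x)$ at $\tau=\varepsilon=0$. So $p_\varepsilon\to\beta$ in $C^1(\overline\Omega)$.

With $\Lambda=\operatorname{diag}(1,\varepsilon,\varepsilon)$, we have $\nabla^\varepsilon u=\nabla u\,\Lambda^{-1}$ and $\Lambda\Phi_h=\Lambda x+\varepsilon hp_\varepsilon$. The chain rule gives
$$\begin{aligned}
\nabla^\varepsilon u_\varepsilon&=(\nabla^\varepsilon T_\varepsilon)(\Phi_h)\,\nabla^\varepsilon(\Lambda\Phi_h)\\
&=R_\varepsilon(x_1+\varepsilon hp_{\varepsilon,1})\,\big(I+h\,\xi(\Phi_h)\otimes e_1\big)\big(I+h(\varepsilon\partial_1p_\varepsilon\,|\,\tilde\nabla p_\varepsilon)\big).
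\end{aligned}$$
The first factor is $R_\varepsilon(x_1)+O(h^2)$, because $|R_\varepsilon'|\le C\delta$. Therefore, in (3),
$$A_\varepsilon=A,\qquad G_\varepsilon\to(\xi\,|\,\tilde\nabla\beta)=E\quad\text{uniformly on }\Omega.$$
By frame indifference and (1), $\mathcal I_\varepsilon(u_\varepsilon)\to\frac12\int_\Omega Q(E)$.

*Step 4: general $m$.* Consider finite sums $\sum_j\theta_j(x_1)c_j$, where $c_j\in\mathbb M$ and the $\theta_j\in C_c^\infty(0,L)$ have disjoint supports. They approximate step functions, so they are dense in $L^2(0,L;\mathbb M)$.

For such a sum take $\beta=\sum_j\theta_j(x_1)\beta^j(\tilde x)$, where $\beta^j$ is an almost optimal field for $c_j$ given by Lemma 1(b). Then $E=\sum_j\theta_jE(c_j,\beta^j)$ is trace-free near $\overline\Omega$. Moreover,
$$\int_\Omega Q(E)=\sum_j\|\theta_j\|_{L^2}^2\int_\omega Q(E(c_j,\beta^j))$$
is as close as we wish to $\sum_j\|\theta_j\|_{L^2}^2Q^*(c_j)=\int_0^LQ^*(\sum_j\theta_jc_j)$.

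By Lemma 1(a), $m\mapsto\int_0^LQ^*(m)$ is continuous on $L^2$. So there are data $m_n,E_n$ as in Steps 1–3 with $m_n\to m$ in $L^2$ and $\int_\Omega Q(E_n)\to\int_0^LQ^*(m)$. Apply those steps with $n=n(\varepsilon)\to\infty$ so slowly that
$$\|G_\varepsilon-E_n\|_{L^\infty}+\varepsilon\|E_n\|_{L^\infty}+\Big|\mathcal I_\varepsilon(u_\varepsilon)-\frac12\int_\Omega Q(E_n)\Big|\to0.$$
Then $A_\varepsilon\to A$, $G_\varepsilon e_1\to A\hat x+te_1$ and $\varepsilon G_\varepsilon\to0$ in $L^2$. This gives (4), and the energies converge as claimed. ∎

## 5. Compactness and the lower bound

**Proposition 3.** *If $\sup_\varepsilon\mathcal I_\varepsilon(u_\varepsilon)<\infty$, there are $R_\varepsilon$ such that, along a subsequence, $(u_\varepsilon,R_\varepsilon)$ has a limit strain $m$ and $\liminf\mathcal I_\varepsilon(u_\varepsilon)\ge\frac12\int_0^LQ^*(m)$.*

*Proof. Step 1: the frame.* For $\varepsilon\le L$, choose an integer $N$ with $\ell=L/N\in[\varepsilon/3,\varepsilon/2]$. For $0\le j\le N$, let $J_j\subset(0,L)$ be an interval of length $\varepsilon$ containing $(j\ell-\ell,j\ell+\ell)\cap(0,L)$. These intervals have bounded overlap, and each $J_j\times\varepsilon\omega$ is a translated and dilated copy of $(0,1)\times\omega$. Rigidity, applied to $u_\varepsilon(x_1,\tilde x/\varepsilon)$ on these sets, gives $P_j\in SO(3)$ with
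$$\sum_jr_j\le Ch^2,\qquad r_j:=\int_{J_j\times\omega}|\nabla^\varepsilon u_\varepsilon-P_j|^2.$$

Since $(j\ell,j\ell+\ell)\subset J_j\cap J_{j+1}$, we have $\ell|P_{j+1}-P_j|^2\le2(r_j+r_{j+1})$. On this interval, let $R_\varepsilon$ run at constant speed along a shortest geodesic in $SO(3)$ from $P_j$ to $P_{j+1}$. There $|R_\varepsilon-P_j|+\varepsilon|R_\varepsilon'|\le C|P_{j+1}-P_j|$. Summing over $j$ yields
$$\int_\Omega|\nabla^\varepsilon u_\varepsilon-R_\varepsilon|^2+\varepsilon^2|R_\varepsilon'|^2\le Ch^2.$$
So $G_\varepsilon$ and $A_\varepsilon$ are bounded in $L^2$. Along a subsequence, $G_\varepsilon\rightharpoonup G$ and $A_\varepsilon\rightharpoonup A$. Put $a=\int_\omega Ge_1\,d\tilde x$. Then (4) holds with $m=(A,a_1)$.

*Step 2: the form of $G$.* Let $\gamma_\varepsilon=\int_\omega u_\varepsilon\,d\tilde x$, and define $\beta_\varepsilon$ and $a_\varepsilon$ by
$$u_\varepsilon=\gamma_\varepsilon+\varepsilon R_\varepsilon(\hat x+h\beta_\varepsilon),\qquad \gamma_\varepsilon'=R_\varepsilon(e_1+ha_\varepsilon).$$
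Then $\int_\omega\beta_\varepsilon\,d\tilde x=0$, and differentiation gives
$$G_\varepsilon=\big(a_\varepsilon+A_\varepsilon\hat x+hA_\varepsilon\beta_\varepsilon+\varepsilon\partial_1\beta_\varepsilon\ \big|\ \tilde\nabla\beta_\varepsilon\big).$$
Averaging the first column over $\omega$ shows that $a_\varepsilon\rightharpoonup a$. By Poincaré's inequality on $\omega$, the sequence $\beta_\varepsilon$ is bounded in $L^2(0,L;H^1(\omega))$. Let $\beta$ be a weak limit point. Since $hA_\varepsilon\beta_\varepsilon\to0$ in $L^1$ and $\varepsilon\partial_1\beta_\varepsilon\to0$ in distributions,
$$G=(a+A\hat x\,|\,\tilde\nabla\beta).$$
Thus $G$ differs from $E(m,\bar\beta)$ by a skew matrix, where $\bar\beta=\beta+(a\cdot\hat x)e_1$.

*Step 3: the constraint and the energy.* Let $K_\varepsilon=G_\varepsilon$ where $|G_\varepsilon|\le h^{-1/2}$, and $K_\varepsilon=0$ elsewhere. The exceptional set has measure $O(h)$, so $K_\varepsilon\rightharpoonup G$ in $L^2$. Almost everywhere,
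$$|hK_\varepsilon|\le h^{1/2},\qquad \det(I+hK_\varepsilon)=1,\qquad W_0(I+hK_\varepsilon)\le W(\nabla^\varepsilon u_\varepsilon).$$
Expanding the determinant gives $|\operatorname{tr}K_\varepsilon|\le Ch|K_\varepsilon|^2$, which tends to $0$ in $L^1$. So $\operatorname{tr}G=0$, and $\bar\beta(x_1,\cdot)$ is admissible for $Q^*(m(x_1))$ for a.e. $x_1$. By (1) and weak lower semicontinuity,
$$\liminf\mathcal I_\varepsilon(u_\varepsilon)\ge\liminf\frac12\int_\Omega Q(K_\varepsilon)\ge\frac12\int_\Omega Q(G)=\frac12\int_\Omega Q(E(m,\bar\beta))\ge\frac12\int_0^LQ^*(m).\qquad∎$$

## 6. Proof of the theorem

It remains to express the limit strain in the variables of Section 1. This is the only place where the regimes differ, and the same computation serves (i), (ii) and (iii).

**Lemma 4.** *Let $(u_\varepsilon,R_\varepsilon)$ have limit strain $(A,t)$.*

(a) *If $\alpha=2$ and $R_\varepsilon(0)\to R_0$, then $\nabla^\varepsilon u_\varepsilon\to R$ in $L^2$, where $R\in H^1(0,L;SO(3))$ is the unique solution of $R'=RA$, $R(0)=R_0$.*

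(b) *Let $\alpha>2$ and $B_\varepsilon=(R_\varepsilon-I)/\delta$. If $B_\varepsilon(0)\to B_0$, then $B=B_0+\int_0^{x_1}A$ is skew, and*
$$H_\varepsilon\to B\ \text{ in }L^2,\qquad v_\varepsilon'\to(B_{21},B_{31})\ \text{ in }L^2,\qquad w_\varepsilon\rightharpoonup B_{32}\ \text{ in }H^1.$$
*Moreover, $z_\varepsilon'$ converges weakly in $L^2$ to $t-\frac12|Be_1|^2$ if $\alpha=3$, and to $t$ if $\alpha>3$.*

*Proof.* (a) Here $\delta=1$ and $h=\varepsilon$. The sequence $R_\varepsilon$ is bounded in $H^1$, and each uniform limit point solves the stated ODE. Two solutions $R,\bar R$ coincide because $(R\bar R^T)'=0$. Hence $R_\varepsilon\to R$ uniformly, and $\nabla^\varepsilon u_\varepsilon=R_\varepsilon(I+\varepsilon G_\varepsilon)\to R$ in $L^2$.

(b) Since $B_\varepsilon'=R_\varepsilon A_\varepsilon$, the sequence $B_\varepsilon$ is bounded in $H^1$. So $R_\varepsilon\to I$ uniformly, $B_\varepsilon'\rightharpoonup A$, and $B_\varepsilon\to B$ uniformly. The relation $R_\varepsilon^TR_\varepsilon=I$ and (3) give
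$$B_\varepsilon+B_\varepsilon^T=-\delta B_\varepsilon^TB_\varepsilon,\qquad H_\varepsilon=B_\varepsilon+\varepsilon R_\varepsilon G_\varepsilon. \tag{7}$$
Thus $B$ is skew and $H_\varepsilon\to B$. Differentiating the definitions, and using (7) and $\int_\omega x^\perp=0$, we get
$$v_\varepsilon'=\int_\omega\widetilde{H_\varepsilon e_1},\qquad w_\varepsilon'=\frac1\mu\int_\omega R_\varepsilon G_\varepsilon e_1\cdot x^\perp,\qquad z_\varepsilon'=\int_\omega R_\varepsilon G_\varepsilon e_1\cdot e_1-\frac{\varepsilon^{\alpha-3}}2|B_\varepsilon e_1|^2.$$
By (4), this proves the claims on $v_\varepsilon'$ and $z_\varepsilon'$, and shows that $w_\varepsilon'$ is bounded in $L^2$. Finally,
$$w_\varepsilon-B_{32}=\frac1\mu\int_\omega q_\varepsilon\cdot x^\perp,\qquad q_\varepsilon:=\frac{u_\varepsilon-\varepsilon\hat x}{h}-B\hat x.$$
Here $\tilde\nabla q_\varepsilon$ consists of the last two columns of $H_\varepsilon-B$. Since $\int_\omega x^\perp=0$, Poincaré's inequality on $\omega$ gives $w_\varepsilon\to B_{32}$ in $L^2$. ∎

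In case (a) we have $\nabla u_\varepsilon\to(Re_1|0|0)$ in $L^2$. So, by Poincaré's inequality on $\Omega$, if the $u_\varepsilon$ have a fixed mean, they converge to the state with that mean and $(u'|D)=R$.

**Proof of (i).** Apply Proposition 3, and pass to a subsequence along which $R_\varepsilon(0)$ converges. For $\alpha=2$, Lemma 4(a) gives the claim.

For $\alpha>2$, rotate by $\bar R_\varepsilon=R_\varepsilon(0)^T$, and translate so that $v_\varepsilon(0)=0$ and $z_\varepsilon(0)=0$. Lemma 4(b) applies with $B_0=0$. It gives convergence to the state with $v=\int_0^{x_1}(B_{21},B_{31})$, $w=B_{32}$ and, if $\alpha\ge3$, $z$ the weak limit of $z_\varepsilon$.

**Proof of (ii).** We may assume that the lower limit is finite, and pass to a subsequence that attains it. Apply Proposition 3, and let $(A,t)$ be the limit strain.

For $\alpha=2$, take a further subsequence along which $R_\varepsilon(0)$ converges. Lemma 4(a) shows that $R=(u'|D)$ lies in $SO(3)$ and that $A=R^TR'$.

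For $\alpha>2$, the convergence of $H_\varepsilon$ and the identities (7) show that $B_\varepsilon$ is bounded in $L^2$. So is $B_\varepsilon'=R_\varepsilon A_\varepsilon$. Hence $B_\varepsilon(0)$ converges along a subsequence. Lemma 4(b) and uniqueness of limits give $A=B'$ and, if $\alpha\ge3$, $t=s$.

In every case $\frac12\int_0^LQ^*(A,t)\ge\mathcal I$, where for $\alpha<3$ we use $Q^*(A,t)\ge Q^*(A,0)$. Proposition 3 now gives (ii).

**Proof of (iii).** Let $\alpha=2$. If $\mathcal I=\infty$, take $u_\varepsilon=u+\varepsilon D\tilde x$. Otherwise, apply Proposition 2 with $m=(R^TR',0)$. By a rigid motion, arrange that $R_\varepsilon(0)=R(0)$ and $\int_\Omega u_\varepsilon=\int_\Omega u$.

For $\alpha>2$, apply Proposition 2 with $m=(B',s)$. By a rigid motion, arrange that $R_\varepsilon(0)=\exp(\delta B(0))$, $v_\varepsilon(0)=v(0)$ and, if $\alpha\ge3$, $z_\varepsilon(0)=z(0)$.

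In both cases Lemma 4 shows that $u_\varepsilon$ converges to the given state, and Proposition 2 gives $\mathcal I_\varepsilon(u_\varepsilon)\to\mathcal I$. ∎
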